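\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

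\title[Submanifolds of $\bP^{2n-1}$ not of general type]{On the boundedness of $n$--folds in $\bP^{2n-1}$ that are not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\bP^{2n-1}$ be a smooth complex $n$--fold, $n\geq4$, which lies on a variety $Y$ of dimension at most $n+2$. We prove that $X$ is of general type once its degree is large in terms of $n$ and $\deg Y$. The singularities of $Y$ are arbitrary. Without any hypothesis on the varieties containing $X$, we deduce that $K_X$ is big on a general four--dimensional linear section once $\deg X$ is large in terms of $n$. In particular, smooth $n$--folds in $\bP^{2n-1}$ with a Fano or Calabi--Yau fibration over a base of dimension at most three form finitely many families.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Every smooth projective $n$--fold embeds in $\bP^{2n+1}$. An embedding in a smaller projective space ties the degree to the Chern classes, through the self--intersection formula. One expects that a large degree then forces the canonical divisor to be positive.

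\begin{conj}[see \cite{Sch,IT,AT}]\label{conj}
For $N\leq 2n$, the smooth $n$--folds in $\bP^N$ that are not of general type have bounded degree. Equivalently, they form finitely many families.
\end{conj}

Ellingsrud and Peskine \cite{EP} proved this for surfaces in $\bP^4$, confirming a conjecture of Hartshorne and Lichtenbaum on rational surfaces. Braun, Ottaviani, Schneider and Schreyer \cite{BOSS} treated threefolds in $\bP^5$. For $N\leq 2n-2$, the canonical divisor is a multiple of the hyperplane class by the Barth--Larsen theorem, and Schneider \cite{Sch} deduced the conjecture from the positivity of Schur polynomials.

This leaves $N=2n-1$ and $N=2n$. For $N=2n-1$, Ionescu and Toma \cite{IT} bounded the Fano fibrations over curves and the scrolls over surfaces, and Fania and Ottaviani \cite{FO} studied fourfolds in $\bP^7$. Partial results for threefolds in $\bP^6$ are in \cite{AT}.

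The argument of Ellingsrud and Peskine has two steps. They place the surface on a variety $Y$ of bounded degree, and then they bound the surfaces lying on $Y$. The second step is delicate because nothing is known about the singularities of $Y$. For ambient varieties such as smooth complete intersections, boundedness in low codimension is due to Ciliberto and Di Gennaro \cite{CDG}.

\subsection{Strategy and main results}

We carry out the second step for $N=2n-1$ in every dimension, provided that $X$ has codimension at most two in $Y$. We do not prove Conjecture \ref{conj} in full; see Remark \ref{rem:limits}.

\begin{thmletter}[Theorem \ref{thm:main}]\label{thmA}
For $n\geq4$ and $s\geq1$ there is an integer $d_0(n,s)$ with the following property. If a smooth $n$--fold $X\subset\bP^{2n-1}$ of degree greater than $d_0(n,s)$ lies on a variety of dimension at most $n+2$ and degree at most $s$, then $X$ is of general type.
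\end{thmletter}

This leads to a statement about all smooth $n$--folds in $\bP^{2n-1}$. For $n=4$ it is Conjecture \ref{conj} in $\bP^7$.

\begin{thmletter}[Theorem \ref{thm:sections}]\label{thmB}
For $n\geq4$ there is an integer $d_1(n)$ such that, for every smooth $n$--fold $X\subset\bP^{2n-1}$ of degree greater than $d_1(n)$, the restriction of $K_X$ to a general four--dimensional linear section is big.
\end{thmletter}

The next statement contains both of the results of Ionescu and Toma quoted above, for $n\geq4$.

\begin{corletter}[Corollary \ref{cor:fibrations}]
Let $n\geq4$. Consider the smooth $n$--folds $X\subset\bP^{2n-1}$ that have a fibration onto a variety of dimension at most three whose general fibre has pseudo--effective anticanonical divisor. These have bounded degree.
\end{corletter}

Let us describe the proof. Take a sequence of $n$--folds $X$ whose degree $d$ tends to infinity. The equations of bounded degree cut out a variety $Y\supset X$, say of dimension $n+r$ and degree $s$. The remaining equations show that $c_r$ is the first Chern class of the normal bundle of $X$ whose degree has order $d^2$. If $Y$ were smooth, Barth's theorem would give $[X]=(d/s)H^r$ on $Y$, and hence
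\begin{equation}\label{eq:intro}
c_r\approx \frac ds H^r.
\end{equation}
An estimate of this kind produces many symmetric differentials on $X$.

For singular $Y$, we prove \eqref{eq:intro} after multiplication by $c_r$. The key point is that the cycle $c_r$ almost avoids the singular locus of $Y$ (Theorem \ref{thm:barth}). We obtain this from the Hodge index theorem on the join of $X$ and $Y$, as a numerical form of the connectedness theorem of Fulton and Hansen \cite{FH}. The same computation gives two relations for the class of $X$ on a resolution of $Y$, in the spirit of Hartshorne's proof of Barth's theorem \cite{Har}. If $r\leq2$, the Hodge--Riemann relations of de Cataldo and Migliorini \cite{dCM} then determine this class away from the singularities.

\subsection{Notation and basic definitions}

\begin{itemize}
\item We work over $\bC$. Varieties are integral and projective. We often omit pull--backs from the notation.
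\item Throughout, $n\geq4$, $N=2n-1$, and $X\subset\bP^N$ is a smooth $n$--fold of degree $d$ and codimension $e=n-1$. The hyperplane class is $H$.
\item The normal bundle $\cN$ of $X$ is globally generated. We put $c_j=c_j(\cN)$ and $L=c_1=K_X+2nH$. The self--intersection formula reads
\begin{equation}\label{eq:self}
c_e=dH^{n-1}.
\end{equation}
\item On a product, subscripts $1$ and $2$ denote pull--backs from the two factors.
\item We will consider sequences of $n$--folds with $d\to\infty$, and we pass to subsequences freely. The symbols $O$, $o$, $\lesssim$ refer to the sequence, and $C$ denotes constants that are independent of its members.
\end{itemize}

\section{Preliminaries}

In this section we bound the Chern classes of $\cN$ by the degrees of the equations of $X$. We then give a numerical criterion for $K_X$ to be big.

\subsection{Positivity and the Hodge index theorem}

A Schur polynomial in the Chern classes of a globally generated bundle sends effective cycles to classes of effective cycles \cite[Example 12.1.7]{Ful}. We call a product of nef divisor classes and Chern classes of globally generated bundles a \emph{positive monomial}. It has non--negative degree on every effective cycle. The degree of a positive monomial on a variety does not decrease if we replace a factor $c_j(\cE)$ by $c_1(\cE)^j$. The same holds if we replace a nef factor $P$ by a nef class $P'$ such that $P'-P$ is pseudo--effective.

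A \emph{test surface} on a variety $V$ is a two--dimensional class $\Sigma=c_j(\cE)P_1\cdots P_l\cap[V]$, with $\cE$ globally generated and the $P_i$ nef.

\begin{lemma}\label{lem:hodge}
Let $\Sigma$ be a test surface.
\begin{enumerate}
\item The form $(F,F')\mapsto FF'\Sigma$ on divisor classes has at most one positive eigenvalue.
\item Consider a sequence of test surfaces, nef classes $P_0,P$, divisor classes $F$ and numbers $\kappa>0$. Assume that
\[
P_0^2\Sigma\gtrsim\kappa,\qquad P_0P\Sigma\lesssim\kappa,\qquad FP_0\Sigma=o(\kappa),\qquad F^2\Sigma\geq-o(\kappa).
\]
Then $FP\Sigma=o(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cE$ as a quotient of a trivial bundle, with non--zero kernel. On the bundle of lines in this kernel, $\cO(1)$ is nef, and one of its powers pushes forward to $c_j(\cE)$. So (1) is the usual Hodge index theorem.

For (2), let $F'$ and $P'$ be the projections of $F$ and $P$ to $P_0^\perp$. Then $-F'^2\Sigma=o(\kappa)$ and $-P'^2\Sigma=O(\kappa)$. The form is negative semi--definite on $P_0^\perp$, so we conclude by the Cauchy--Schwarz inequality.
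\end{proof}

\subsection{Equations and Chern classes}

For $1\leq j\leq e$, let $a_j$ be the least integer $a$ such that the forms of degree $a$ vanishing on $X$ generate a subsheaf of $\cN^\vee(a)$ of rank at least $j$. Thus $a_1\leq\dots\leq a_e$. We choose forms $g_j$ of degree $a_j$ that vanish on $X$ and have independent differentials at its generic point.

\begin{lemma}\label{lem:equations}
We have $d\leq a_1\cdots a_e\leq Cd$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
The first inequality is B\'ezout's theorem. For the second, we use a theorem of Walsh \cite[Theorem 1.3]{Wal}, which refines \cite{ChP}. It says that $X$ is an irreducible component of the zero set of forms $f_1,\dots,f_e$ whose degrees $\delta_1\leq\dots\leq\delta_e$ satisfy $\prod\delta_j\leq C_0d$, for an integer $C_0$ depending only on $N$. By the refined B\'ezout theorem, $\cO_{\bP^N,X}/(f_1,\dots,f_e)$ has length at most $C_0$.

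We show $a_j\leq C\delta_j$ by induction on $j$. The local ring $\cO=\cO_{\bP^N,X}/(g_1,\dots,g_{j-1})$ is regular of dimension $e-j+1$. Let $\fm$ be its maximal ideal. Since $\cO/(f_{j+1},\dots,f_e)$ has positive dimension, its quotient by $\fm^{C_0+1}$ has length greater than $C_0$. Hence some $f_i$ with $i\leq j$ has order $\nu$ in $\cO$, where $1\leq\nu\leq C_0$.

In an affine chart, consider the derivations that send $u$ to the Jacobian determinant of $(g_1,\dots,g_{j-1},u)$ with respect to $j$ of the coordinates. They generate the derivations of $\cO$, and they raise degrees by at most $a_1+\dots+a_{j-1}$. As the characteristic is zero, applying $\nu-1$ suitable ones to $f_i$ gives a polynomial of order exactly one in $\cO$. Therefore $a_j\leq\delta_j+C_0(a_1+\dots+a_{j-1})$.
\end{proof}

\begin{lemma}\label{lem:chern}
The class $ea_eH-L$ is effective. If $1\leq j\leq e$ and $\Pi$ is a positive monomial of degree $n-j$ on a variety mapping birationally to $X$, then
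\[
c_j\Pi\leq C\,a_{e-j+1}\cdots a_{e-1}\,LH^{j-1}\Pi .
\]
\end{lemma}

\begin{proof}
After blowing up, we may assume that the image $\cE_i$ of
\[
(dg_1,\dots,dg_i)\colon\cN\to\cO(a_1)\oplus\dots\oplus\cO(a_i)
\]
is locally free for each $i$. It is globally generated of rank $i$, and $\cE_e=\cN$. Put $M_i=c_1(\cE_i)$. Then $ia_iH-M_i$ is effective. The kernel of $\cE_i\to\cE_{i-1}$ is a line bundle of class $M_i-M_{i-1}$, so
\[
c_l(\cE_i)=M_i\,c_{l-1}(\cE_{i-1})-(c_1c_{l-1}-c_l)(\cE_{i-1}).
\]
The subtracted term is zero or a Schur polynomial. By iteration, $c_j\Pi\leq M_eM_{e-1}\cdots M_{e-j+1}\Pi$. Now replace $M_i$ by $ia_iH$ for $i<e$.
\end{proof}

From now on, $X$ runs through a sequence with $d\to\infty$. We may assume that $a_1,\dots,a_k$ are constant and that $a_{k+1}\to\infty$, for some $0\leq k<e$. We put
\[
r=e-k,\qquad m=n+r=N-k,\qquad \tau=a_{k+1},\qquad \ell=L/a_e.
\]
A nef class $P$ on a birational model of $X$ is \emph{tame} if $CH-P$ is pseudo--effective. For example, $\ell$ is tame. By the two lemmas above, if $\Pi$ is a product of tame classes, then
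\begin{equation}\label{eq:size}
c_{j_1}\cdots c_{j_p}\Pi\lesssim d^{\,p+1}\prod_{i=1}^p\min\{1,\tau^{j_i-r}\}.
\end{equation}
Moreover, for every positive monomial $\Pi$ we have
\begin{equation}\label{eq:crl}
c_r\Pi\lesssim d\,\ell H^{r-1}\Pi.
\end{equation}

\subsection{A criterion for bigness}

We apply Siu's inequality on projectivized cotangent bundles, as is done for complete intersections in \cite{Bro}.

\begin{proposition}\label{prop:criterion}
Fix integers $p\geq1$ and $t$ with $pr\leq t\leq n$, and let $V\subseteq X$ be a general linear section of dimension $t$. If
\[
c_r^p\,\ell^{\,t-pr}H^{n-t}\gtrsim d^{\,p+1},
\]
then $K_X|_V$ is big for $d\gg0$.
\end{proposition}

\begin{proof}
The bundle $\Omega_V(2H)$ is globally generated. By the normal sequence, the $(t-1+j)$--th power of the tautological class on $\bP(\Omega_V(2H))$ pushes forward to $c_j+\sum_{i<j}O(1)\,c_iH^{j-i}$.

Take the $p$--fold fibre product of this projective bundle over $V$. Let $\nu$ be its dimension, let $\eta$ be the sum of the $p$ tautological classes, and put $P=\eta+\tau\ell$. This class is nef. The hypothesis and \eqref{eq:size} give
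\[
P^\nu\gtrsim\tau^{t-pr}d^{\,p+1},\qquad P^{\nu-1}H\lesssim\tau^{t-1-pr}d^{\,p+1}.
\]
By Siu's inequality \cite[Theorem 2.2.15]{Laz}, $P-\epsilon\tau H$ is big for some fixed $\epsilon>0$. The class $L-\tau\ell$ is nef, and $L|_V=K_V+O(1)H$. Hence there are integers $\tau'\to\infty$ and $q>0$ and an inclusion
\[
\cO_V(q\tau'H)\subset(\operatorname{Sym}^q\Omega_V)^{\otimes p}\otimes\omega_V^{\otimes q}\subset\Omega_V^{\otimes q(p+t)}.
\]

A smooth projective variety is of general type if some tensor power of its cotangent bundle contains a big line bundle (\cite{CP}, see also \cite[Theorem 1]{Schn}). So $K_V$ is big. By \cite[Theorem 1.3]{CP}, all quotients of $\Omega_V$ then have non--negative slope with respect to any movable curve class $\alpha$. Thus the maximal slope of $\Omega_V$ is at most $K_V\alpha$. Maximal slopes add under tensor products \cite[Section 2]{CP}, so $\tau'H\alpha\leq(p+t)K_V\alpha$. By \cite{BDPP}, the class $(p+t)K_V-\tau'H$ is pseudo--effective. Since $K_X|_V=K_V-(n-t)H$, the claim follows.
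\end{proof}

\section{An asymptotic Barth theorem on singular varieties}\label{sec:barth}

In this section $r$ is arbitrary. Let $Y$ be the irreducible component of $\{g_1=\dots=g_k=0\}$ that contains $X$. It has dimension $m$, and it is smooth at the generic point of $X$. We may assume that its degree $s$ is constant.

\subsection{Resolutions and the ramification divisor}

Choose a resolution $f\colon Y'\to Y$ which is an isomorphism over the smooth locus. We require that $D=f^{-1}(\Sing Y)_{\rm red}$ be a simple normal crossing divisor, and that the Gauss map be a morphism on $Y'$. The affine tangent spaces then form a sub--bundle
\[
0\to\cT\xrightarrow{\ \iota\ }\cO_{Y'}^{N+1}\to\cQ\to0,\qquad \operatorname{rk}\cQ=k.
\]
The differential of the map of affine cones factors through $\cT$. Its determinant defines an effective divisor $R$, whose support is the locus where $f$ is not an immersion.

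The varieties $Y$ form a bounded family. By noetherian induction on the Chow variety, we may assume that all the $Y'$ are fibres of one smooth projective family over a smooth connected base $\mathcal B$. We may also assume that the data above are defined in this family, and that the components of $D$ form smooth families over $\mathcal B$.

Fix a relatively very ample divisor $A$ such that $T_{Y'}(A)$ is globally generated and
\[
A-H,\quad A\pm D,\quad A-R,\quad A-c_1(\cQ),\quad A+K_{Y'}
\]
are nef. For a uniform $C$, the base locus of $|CH-A|$ lies in $D$.

Let $\mu\colon\wt X\to X$ be a smooth birational model on which the inclusion $X\subset Y$ lifts to a morphism $g\colon\wt X\to Y'$, and put $\Xi=g_*[\wt X]$. The image of $g$ is not contained in $D$. In particular, $A$ is tame on $\wt X$.

We call a class on $\wt X$ \emph{negligible} if it has the form $\sum_{j<r}c_j\beta_j$, where the $\beta_j$ are polynomials with bounded coefficients in $H$, $A$ and the Chern classes of $\cQ$ and $T_{Y'}(A)$. By \eqref{eq:size}, a negligible class is a difference of effective cycles of $A$--degree $o(d^2)$, and its product with tame classes has degree $o(d^2)$.

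On $\wt X$ there is a surjection $\cN\to\cQ(H)$ whose kernel has rank $r$. Whitney's formula gives
\begin{equation}\label{eq:whitney}
c_{r+i}=c_r\,c_i(\cQ(H))+\text{negligible}\qquad(0\leq i\leq k).
\end{equation}
Together with \eqref{eq:self} and \eqref{eq:size}, the case $i=k$ shows that
\begin{equation}\label{eq:cr}
d^2\lesssim c_rH^{k+1}\lesssim d^2.
\end{equation}

\begin{lemma}\label{lem:ram}
If $0\leq i\leq k$ and $\Pi$ is a monomial of degree $k-i$ in $H$ and $\ell$, then $R\,c_r\,c_i(\cQ)\,\Pi=o(d^2)$ on $\wt X$.
\end{lemma}

\begin{proof}
By \eqref{eq:whitney}, it suffices to show that $R\,c_j\Pi=o(d^2)$ for $j\geq r$ and for monomials $\Pi$ in $H,\ell$ of degree $n-1-j$. The class $c_j\Pi$ comes from $X$, so the $\mu$--exceptional components of $g^*R$ do not contribute.

Let $G$ be another component. At a general point of $G$ the map $\mu$ is an isomorphism. So there $T_X$ lies in the image of $df$, and this image has rank less than $m$. On a suitable smooth model of $G$, the saturation of the image is a sub--bundle of $T_{\bP^N}$. The quotient $\cQ'$ has rank greater than $k$ and is a quotient of $\cN$. Since $T_{Y'}(A)$ is globally generated, $CA-c_1(\cQ')$ is effective on this model, with $C$ independent of $G$.

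The kernel of $\cN\to\cQ'$ has rank less than $r$. By Whitney's formula, $c_j$ restricts to $\sum_{l<r}c_l\beta_l$, where the $\beta_l$ are universal polynomials in the Chern classes of $\cQ'$. Hence
\[
G\,c_j\Pi\leq C\sum_{l<r}G\,c_lA^{j-l}\Pi.
\]
Sum these inequalities with the multiplicities of $g^*R$. As $A-R$ is nef, the result is at most $C\sum_{l<r}c_lA^{j-l+1}\Pi$, which is $o(d^2)$ by \eqref{eq:size}.
\end{proof}

\subsection{The join}

We intersect $X$ and $Y$ by means of their ruled join, as in \cite{vG}. We need a model of the join on which the diagonal is separated from the residual part in a uniform way.

\begin{lemma}\label{lem:join}
Assume $k\geq1$. There are a variety $J$ of dimension $n+m+1$, morphisms $p\colon J\to\wt X$ and $q\colon J\to Y'$, globally generated divisors $h,\zeta$, and effective Cartier divisors $E_0,E_1$ on $J$, with $h\sim\zeta+E_0+E_1$ and the following properties.
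\begin{enumerate}
\item We have $\zeta^{N+1}=0$ and $(p,q)_*h^{j+1}=\sum_{i=0}^jH_1^iH_2^{j-i}$. The classes $h-p^*H$ and $h-q^*H$ are effective, and they are trivial on $E_0\cup E_1$.
\item The divisor $E_0$ is integral, $q=g\circ p$ on $E_0$, and $p_*(E_0\zeta^{m+i})=c_i(\cQ)$.
\item Both $E_1$ and $3p^*R-E_1$ restrict to effective divisors on $E_0$.
\item The class $p_*(E_1\zeta^{m+1})-g^*D$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_0\to\wt X\times Y'$ be the bundle of lines in $\cO(-H_1)\oplus\cO(-H_2)$, with tautological class $h$. We write its points as $[u:v]$, where $u,v\in\bC^{N+1}$. The $N+1$ coordinates of $u-v$ are sections of $h$. Let $\cI$ be their base ideal.

The morphism $J_0\to\wt X$ is smooth of relative dimension $m+1$. It has a section $\sigma$, given by $[u:u]$ over the graph of $g$. Choose \'etale fibre coordinates $w=(w_0,\dots,w_m)$ that vanish on $\sigma$. Then
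\[
u-v\equiv\iota Mw\pmod{(w)^2},
\]
where $M$ is a square matrix of functions on $\wt X$, and $\rho=\det M$ is a local equation of $g^*R$.

First blow up the ideal $(w,\rho^2)$. The section $\sigma$ lifts to $\{w'=0\}$ in the chart $w=\rho^2w'$, which is smooth over $\wt X$. Next blow up the lifted section, and let $E'$ be the exceptional divisor. Locally $w'=zw''$, where $E'=\{z=0\}$ and one entry of $w''$ equals $1$. Near $E'$ we get
\[
u-v=\rho^2z\,(\iota Mw''+\rho^2z\phi)
\]
for a vector $\phi$ of regular functions. Split $\iota$ locally and multiply by the adjugate of $M$. This shows that, near $E'$, the function $\rho$ lies in the ideal generated by the entries of the bracket. It also lies in the ideal $(Mw'')$. Hence these two ideals agree, and $\cI$ becomes $\rho^2z\,(Mw'')$.

Finally, let $J$ be the blow--up of the inverse image of $\cI$, and write $\cI\cO_J=\cO_J(-E)$. Let $E_0$ be the pull--back of $E'$, and put $E_1=E-E_0$ and $\zeta=h-E$. Then $\zeta$ is the pull--back of the hyperplane class under $[u-v]\colon J\to\bP^N$, and (1) is clear.

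The ideal $(Mw'')$ does not involve $z$. So $E_0$ is the blow--up of $E'$ along this ideal, and in particular it is integral. It maps birationally to the bundle of lines in $\cT$, with $\zeta$ as the tautological class. This gives (2). Near $E_0$, the ideal of $E_1$ is $\rho^2(Mw'')$, which contains $\rho^3$. This gives (3).

For (4), choose general linear forms $\lambda_0,\dots,\lambda_{m+1}$, and let $Z_i\in|\zeta|$ be defined by $\lambda_i(u-v)$. The map $\pi=(\lambda_0,\dots,\lambda_m)$ is finite of degree $s$ on the affine cone over $Y$. The map $(\pi,\lambda_{m+1})$ sends this cone birationally onto a hypersurface $\{\Phi=0\}$, with $\Phi$ monic in $\lambda_{m+1}$. It is an isomorphism over the smooth locus of the hypersurface. So the derivative $\Phi'=\partial\Phi/\partial\lambda_{m+1}$ vanishes on $\Sing Y$.

Put $Z=Z_0\cdots Z_m$. On $Z$ we have $\pi(u)=\pi(v)$, so $u\neq0$ and $h=p^*H$ there. Over a general point of $\wt X$, the cycle $Z$ consists of the $s-1$ reduced points $v\neq u$ with $\pi(v)=\pi(u)$. Thus the norm of $\lambda_{m+1}(u-v)$ from $Z$ to $\wt X$ is $\Phi'$, and
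\[
\operatorname{div}(\Phi')=p_*\big((Z_{m+1}+E_0+E_1)\cdot Z\big).
\]
Let $G$ be a component of $g^*D$. Since the $\lambda_i$ are general, both $Z\cap Z_{m+1}$ and $Z\cap E_0$ meet $p^{-1}(G)$ in dimension at most $n-2$. So $G$ has the same coefficient in the effective divisor $p_*(E_1\cdot Z)$ as in $\operatorname{div}(\Phi')$. As $\operatorname{div}(\Phi')\geq g^*D$, we obtain (4).
\end{proof}

The class $c_r\cap[J]$ has dimension $n+m+1-r=N+2$. It is here that we use $N=2n-1$: the cycle $c_r\zeta^N$ is a surface.

\begin{proposition}\label{prop:residual}
Assume $k\geq1$, and put $P=p^*A+q^*A+\ell$. Then
\[
E_1\,c_r\,P\,(\zeta+h+\ell)^N=o(d^2).
\]
\end{proposition}

\begin{proof}
If $P'$ is one of the nef classes $\zeta$, $\ell$, $p^*A$, $q^*A$, then $Ch-P'$ is pseudo--effective. We also have $c_rh^{N+2}=s\,c_rH^{k+1}$, which has order $d^2$ by \eqref{eq:cr}. So all the intersection numbers below are $O(d^2)$. By parts (2) and (3) of Lemma \ref{lem:join} and by Lemma \ref{lem:ram}, every monomial $\Pi$ of degree $N$ in $\zeta,h,\ell$ satisfies
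\begin{equation}\label{eq:cross}
0\leq E_0E_1c_r\Pi\leq3E_0\,p^*R\,c_r\Pi=o(d^2).
\end{equation}

We first consider monomials in $\zeta$ and $h$. We may assume that the limits
\[
x_j=\lim\frac{E_0c_r\zeta^jh^{N+1-j}}{d^2},\qquad
y_j=\lim\frac{E_1c_r\zeta^jh^{N+1-j}}{d^2},\qquad
z_j=\lim\frac{c_r\zeta^jh^{N+2-j}}{d^2}
\]
exist. They are non--negative, and $z_j=z_{j+1}+x_j+y_j$. Moreover $z_{N+1}=0$, and $x_m>0$ by \eqref{eq:cr}. Let $j_0$ be the largest index with $z_{j_0}>0$. Then $m\leq j_0\leq N$, and $x_j=y_j=0$ for $j>j_0$.

For $j\leq N$, divide the intersection form of the test surface $c_r\zeta^jh^{N-j}$ by $d^2$ and pass to the limit. We get a form on the formal span of $\zeta,E_0,E_1$ with at most one positive eigenvalue. By \eqref{eq:cross}, it satisfies
\[
E_0E_1=0,\quad E_0\zeta=x_{j+1},\quad E_0^2=x_j-x_{j+1},\quad E_1\zeta=y_{j+1},\quad E_1^2=y_j-y_{j+1},
\]
as well as $\zeta h=z_{j+1}$ and $\zeta^2\geq0$.

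Taking $j=j_0$, we see that $x_{j_0}=0$ or $y_{j_0}=0$. For $j<j_0$ we have $\zeta h>0$, so the form is negative semi--definite on $\zeta^\perp$. Hence $x_{j+1}=0$ implies $x_j=0$, and $y_{j+1}=0$ implies $y_j=0$. Since $x_m>0$, we must have $y_j=0$ for all $j$.

Now put $P_0=\zeta+h$ and $P_1=P_0+\ell$, and let $\Sigma_l=c_rP_1^lP_0^{N-l}$ for $0\leq l\leq N$. We have just shown that $E_1P_0\Sigma_0=o(d^2)$. Suppose that $E_1P_0\Sigma_l=o(d^2)$. By \eqref{eq:cross},
\[
E_1^2\Sigma_l=E_1(h-\zeta-E_0)\Sigma_l=o(d^2).
\]
Also $P_0^2\Sigma_l\geq c_rh^{N+2}\gtrsim d^2$. Lemma \ref{lem:hodge} shows that $E_1P_1\Sigma_l$ and $E_1P\Sigma_l$ are $o(d^2)$. The first estimate allows us to pass from $l$ to $l+1$. The second one, for $l=N$, is the assertion.
\end{proof}

\begin{theorem}\label{thm:barth}
Assume $k\geq1$. Then the following hold.
\begin{enumerate}
\item $c_rH^{k+1}=d^2/s+o(d^2)$.
\item The curve class $\big(\Xi-\frac dsH^r\big)H^{n-1}$ on $Y'$ is a difference of effective $\bR$--cycles of $A$--degree $o(d)$.
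\item $D\,c_r\,(A+\ell)(H+\ell)^{k-1}=o(d^2)$ on $\wt X$.
\item $DH^{n-1}=o(d)$ on $\wt X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Proposition \ref{prop:residual} and Lemma \ref{lem:join}(4), because $m+k=N$.

Write $\approx$ for equality of curve classes up to a difference of effective cycles of $A$--degree $o(d^2)$. Since $\zeta^{N+1}=0$, we have
\[
c_rh^{N+1}=c_r(E_0+E_1)\sum_{j=0}^N\zeta^jh^{N-j}.
\]
By Proposition \ref{prop:residual}, the images of the $E_1$--term under $p$ and $q$ are $\approx0$. By Lemma \ref{lem:join}(2), \eqref{eq:whitney} and \eqref{eq:self}, the image of the $E_0$--term under $p$ is
\[
c_r\sum_ic_i(\cQ)H^{k-i}=c_r\,c_k(\cQ(H))\approx dH^{n-1}.
\]
Pushing forward by $p$ and by $q$, we therefore get
\[
s\,c_rH^k\approx dH^{n-1}\ \text{ on }\wt X,\qquad
(c_rH^{k+1})\,H^{m-1}\approx d\,\Xi H^{n-1}\ \text{ on }Y'.
\]
Intersecting the first relation with $H$ gives (1), and the second relation then gives (2). Since $A\pm D$ are nef, intersecting the first relation with $D$ and using (3) gives (4).
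\end{proof}

\section{Boundedness results}

In the first two subsections we assume $r\leq2$. As $n\geq4$, we then have $k\geq1$ and $n\geq2r$. We put
\[
\Gamma_j=c_r\,\ell^jH^{n-2r-j}\quad(0\leq j\leq n-2r),\qquad \Gamma=c_r(H+\ell)^{n-2r}.
\]
These are classes of effective $r$--cycles on $\wt X$, with rational coefficients and $A$--degree $O(d^2)$. Theorem \ref{thm:barth}(3) gives
\begin{equation}\label{eq:avoid}
DA^{r-1}\Gamma=o(d^2).
\end{equation}

\subsection{The self--intersection of $X$ on the resolution}

The map $g$ need not be an embedding. We show that the self--intersection formula nevertheless holds asymptotically.

\begin{lemma}\label{lem:selfint}
We have $g^*\Xi\cdot\Gamma_j=c_r\Gamma_j+o(d^3)$ for all $j$. If $r=2$, we also have
\[
\Xi^2H^{n-2}=c_2H^{n-2}+o(d^2),\qquad \Xi\,G\,A\,H^{n-2}=o(d),
\]
where $G\subset Y'$ is any prime divisor with $\dim f(G)\leq n-2$.
\end{lemma}

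\begin{proof}
Choose a smooth birational model $W$ of $\wt X\times\wt X$ on which the diagonals of $X$ and of $Y'$ pull back to Cartier divisors $E$ and $E'$. Put $F=E-E'$. The inverse image in $Y'\times Y'$ of the diagonal of $\bP^N$ contains the diagonal of $Y'$, and the two agree outside $D\times Y'$. So there is a uniform integer $b$ with
\[
0\leq F\leq bD_1,\qquad F\leq E.
\]
The classes $\Lambda=H_1+H_2-E$ and $\Lambda'=A_1+A_2-E'$ are globally generated. Put $B=\Lambda+\Lambda'+A_1+A_2$.

By \cite[Proposition 6.1]{Ful}, the class $g^*\Xi$ is the first projection of the $(n-r)$--dimensional part of $c(T_{Y'})E'/(1+E')$. Suppose we replace $E'$ by $E$. The Segre class $E/(1+E)$ pushes forward to that of the graph of $\mu$ in $\wt X\times X$. So we get instead the codimension $r$ part of $c(T_{Y'})/c(T_X)$, which is $c_r$ plus a negligible class.

The two expressions differ by $F$ times a polynomial with bounded coefficients in $E$, $E'$ and the Chern classes of $T_{Y'}$. We rewrite this polynomial in terms of $\Lambda$, $\Lambda'$, $H_i$, $A_i$ and the Chern classes of $T_{Y'}(A)$. For a positive monomial $\Pi$ of degree $n-r$ on the first factor, we obtain
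\begin{equation}\label{eq:error}
\big|(g^*\Xi-c_r-\text{negligible})\,\Pi\big|\lesssim FB^{m-1}\Pi.
\end{equation}

For the first assertion, it is now enough to show that $D_1B^{m-1}\Gamma=o(d^3)$. The class $C(H_1+H_2)-B$ is effective. So the degree $\beta$ of $B^n$ on a general fibre of the first projection satisfies $d\leq\beta\lesssim d$. If $r=1$, then $D_1B^n\Gamma=\beta D\Gamma$, and we conclude by \eqref{eq:avoid}. If $r=2$, consider the test surface $\Sigma=B^n\Gamma$. It satisfies
\[
A_1^2\Sigma\gtrsim d^3,\qquad A_1B\Sigma\lesssim d^3,\qquad D_1A_1\Sigma=\beta DA\Gamma=o(d^3),\qquad D_1^2\Sigma\geq-D_1A_1\Sigma.
\]
Lemma \ref{lem:hodge} gives $D_1B\Sigma=o(d^3)$, as required.

Now let $r=2$. Cut $X$, $\wt X$ and $Y'$ by $n-2$ general hyperplanes. We get smooth surfaces $\mu\colon\wt S\to S$ and a smooth fourfold. We repeat the construction above for these, with the same constants. So $W$ is now a fourfold over $\wt S\times\wt S$, and by \eqref{eq:error} we must show that $FB^3=o(d^2)$.

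The class $B_0=B-F=2\Lambda+2A_1+2A_2-H_1-H_2$ is nef. Let $\Sigma$ be one of $B^2$, $BB_0$, $B_0^2$. Then $H_1^2\Sigma\geq d^2$, and Theorem \ref{thm:barth}(4) gives
\[
0\leq FH_1\Sigma\leq bD_1H_1\Sigma=o(d^2).
\]
So $F^2\Sigma\leq o(d^2)$ by the Hodge index theorem. Summing over the three choices of $\Sigma$, we find $FB^3\leq FB_0^3+o(d^2)$. Furthermore,
\[
FB_0^3\lesssim D_1\Lambda^3+E(A_1+A_2)(\Lambda+A_1+A_2)^2.
\]

The class $\Lambda$ comes from the blow--up of $\wt S\times S$ along the graph of $\mu$, which is smooth over $\wt S$. On the irreducible threefold lying over a curve in $\wt S$, we may bound $\Lambda$ by $H_1+H_2$. Hence $D_1\Lambda^3\leq3d\,(DH)=o(d^2)$.

By symmetry, it remains to bound $EA_1(\Lambda+A_1+A_2)^2$. The exceptional divisor of the same blow--up is $\bP(\mu^*\Omega_S(2H))$, with tautological class $\Lambda$. By \eqref{eq:size},
\[
EA_1\Lambda^2=(K_S+4H)A=o(d^2),\qquad EA_1^2\Lambda=A^2=O(d),\qquad EA_1^3=0.
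\]
For the terms that contain $A_2$, take general curves $Z,Z'\in|A|$ on $\wt S$. Over $Z\times Z'$, the divisor $E$ maps to a finite set. So $EA_1A_2A_i=0$, and the Hodge index theorem on $S$ gives
\begin{equation}\label{eq:moving}
EA_1A_2\Lambda=\mu_*Z\cdot\mu_*Z'\leq(AH)^2/d=O(d).
\end{equation}
This proves $FB^3=o(d^2)$.

Finally, $G$ meets the fourfold in a reduced divisor that lies over a bounded number of points $x$. Hence $\Xi GAH^{n-2}=g^*G\cdot Z\leq\sum_x\mult_x\mu_*Z$. The curves $\mu_*Z$ and $\mu_*Z'$ have the same multiplicity at $x$, and this multiplicity is $O(\sqrt d)$ by \eqref{eq:moving}.
\end{proof}

\subsection{The limit class}

The next lemma concerns a single resolution $f\colon Y'\to Y$.

\begin{lemma}\label{lem:HR}
Let $\theta$ be a real class of type $(r,r)$ on $Y'$ with $\theta H^{m-r-1}=0$. If $r=2$, assume also that $\theta^2H^{m-4}=0$, and that $\theta GAH^{m-4}=0$ for all prime divisors $G$ with $\dim f(G)\leq m-4$. Then $\theta$ restricts to zero on $Y'\setminus D$.
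\end{lemma}

\begin{proof}
Let $\mathsf H^j_{\leq b}$ be the perverse filtration of $H^j(Y',\bR)$ associated with $f$, and let $\mathsf H^j_b$ be its graded pieces. By construction, $\mathsf H^j_{\leq-1}$ restricts to zero over the open subset of $Y$ over which $f$ is finite. We use the following results of \cite[Section 2.1]{dCM}.
\begin{itemize}
\item The filtration is by Hodge substructures. Multiplication by $H$ preserves it, and multiplication by $A$ shifts it by two.
\item For $i\geq0$, the maps $H^i\colon\mathsf H_b^{m+b-i}\to\mathsf H_b^{m+b+i}$ and $A^i\colon\mathsf H^j_{-i}\to\mathsf H_i^{j+2i}$ are isomorphisms.
\item For $i,j\geq0$, the form $\int A^iH^j\alpha\alpha'$ is well defined on $\mathsf H_{-i}^{m-i-j}$. The double Lefschetz decomposition is orthogonal for it. Up to sign, it polarizes the subspace $\mathsf P_{-i}^{-j}=\ker A^{i+1}\cap\ker H^{j+1}$.
\end{itemize}
It suffices to show that $\theta\in\mathsf H^{2r}_{\leq-1}$. For $r=1$ this holds because $H^{m-2}$ is injective on $\mathsf H^2_b$ for all $b\geq0$.

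Let $r=2$. As $H^{m-3}$ is injective on $\mathsf H^4_b$ for $b\geq1$, we have $\theta\in\mathsf H^4_{\leq0}$. Since $\mathsf H^0_{-4}=0$, the image of $\theta$ in $\mathsf H_0^4$ has the form $\theta_0+A\alpha$. Here $\theta_0\in\mathsf P_0^{4-m}$ is real of type $(2,2)$, and $\alpha\in\mathsf P_{-2}^{4-m}$ is real of type $(1,1)$.

Lift $\alpha$ to $\wt\alpha\in\mathsf H^2_{\leq-2}$. This class vanishes over the locus where $f$ is finite, so it is a real combination of $f$--exceptional prime divisors. For $b\leq-2$ we have $\mathsf H_b^{2m-4}\cong\mathsf H_b^{4+2b}=0$. Therefore $H^{m-3}\wt\alpha=0$.

If the combination is non--empty, let $\delta$ be the largest dimension of the image of a divisor occurring in it. Then $\wt\alpha^2H^\delta A^{m-2-\delta}$ is the square of a non--zero exceptional divisor on a surface, so it is negative. It follows that $\delta\leq m-4$. The hypothesis now gives
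\[
0=\theta A\wt\alpha H^{m-4}=\textstyle\int A^2H^{m-4}\alpha^2,
\]
so $\alpha=0$. Then $0=\theta^2H^{m-4}=\int H^{m-4}\theta_0^2$, so $\theta_0=0$.
\end{proof}

\begin{proposition}\label{prop:key}
If $r\leq2$, then $c_r\Gamma_j=\frac ds\,H^r\Gamma_j+o(d^3)$ for $0\leq j\leq n-2r$.
\end{proposition}

\begin{proof}
The fibres $Y'$ need not stay over a compact subset of $\mathcal B$, so we first explain how to take limits. Consider the part of the Gauss--Manin connection that preserves the Hodge decomposition. It is a real connection, compatible with tensor products and with morphisms of variations of Hodge structure. Its parallel transport along a path identifies the real Hodge structures of $Y'$, and of the components of $D$, with those of one fixed fibre. This identification preserves cup products, restriction maps, Hodge norms, and the classes of $H$, $A$ and the components of $D$.

Next we claim that the Hodge norm of an effective cycle $Z$ on $Y'$ is at most a uniform multiple of its $A$--degree. On classes of type $(i,i)$, the squared Hodge norm is a flat quadratic form, since it is given by signs on the Lefschetz components. So $\|Z\|^2=\int_{Z\times Z}\gamma$ for a monodromy invariant class $\gamma$ on $Y'\times Y'$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}, $\gamma$ extends to a smooth projective compactification of the total space. There it is represented by a smooth form, which is bounded with respect to a K\"ahler form in an ample class. On the fibres, this ample class is dominated by a fixed multiple of $A_1+A_2$. This proves the claim. The same argument applies to the components of $D$.

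We may therefore assume that the limits
\[
\theta=\lim\Big(\frac{\Xi}{d}-\frac{H^r}{s}\Big),\qquad\omega=\lim\frac{g_*\Gamma_j}{d^2}
\]
exist on the fixed fibre. By Theorem \ref{thm:barth}(2), we have $\theta H^{n-1}=0$. If $r=2$, then Lemma \ref{lem:selfint} and Theorem \ref{thm:barth}(1) give
\[
\theta^2H^{n-2}=\frac1s-\frac2s+\frac1s=0,
\]
and $\theta GAH^{n-2}=0$ whenever $\dim f(G)\leq n-2$. So Lemma \ref{lem:HR} applies, and $\theta$ vanishes on $Y'\setminus D$. By \cite[Corollaire 8.2.8]{Del}, $\theta$ is a sum of Gysin images of classes on the components of $D$.

The restriction of $g_*\Gamma_j$ to such a component $G$ is the effective class $g_*(g^*G\cdot\Gamma_j)$. Its $A$--degree is $o(d^2)$ by \eqref{eq:avoid}. Hence $\omega|_G=0$, and the projection formula gives $\theta\omega=0$. In other words,
\[
g^*\Xi\cdot\Gamma_j=\frac ds H^r\Gamma_j+o(d^3).
\]
We conclude by Lemma \ref{lem:selfint}.
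\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}\label{prop:gt}
If $r\leq2$, then $X$ is of general type for $d\gg0$.
\end{proposition}

\begin{proof}
Put $u_j=c_r\ell^jH^{n-r-j}$. We have $u_0\gtrsim d^2$ by \eqref{eq:cr}. For $0\leq j\leq n-2r$, Proposition \ref{prop:key} and \eqref{eq:crl} give
\[
\frac ds\,u_j+o(d^3)=c_r\Gamma_j\lesssim d\,u_{j+1}.
\]
By induction, $u_j\gtrsim d^2$ for all these $j$. Taking $j=n-2r$, we get $c_r^2\ell^{\,n-2r}\gtrsim d^3$. Now apply Proposition \ref{prop:criterion} with $t=n$ and $p=2$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $n\geq4$ and $s_0\geq1$. The smooth $n$--folds in $\bP^{2n-1}$ that are not of general type, and that lie on a variety of dimension at most $n+2$ and degree at most $s_0$, have bounded degree.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of such $n$--folds $X\subset Y_0$ with $d\to\infty$. If $X$ lies in the singular locus of $Y_0$, we replace $Y_0$ by a component of that locus containing $X$; its degree is again bounded. So we may assume that $Y_0$ is smooth at the generic point of $X$. At that point, the ideal of $Y_0$ is generated by forms of degree $\deg Y_0$. Hence $a_{e-2}$ is bounded, which means that $r\leq2$. This contradicts Proposition \ref{prop:gt}.
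\end{proof}

\begin{theorem}\label{thm:sections}
Fix $n\geq4$. If the degree of a smooth $n$--fold $X\subset\bP^{2n-1}$ is large enough, then $K_X$ is big on a general four--dimensional linear section.
\end{theorem}

\begin{proof}
Take a sequence of counterexamples with $d\to\infty$. A big divisor stays big on a general hyperplane section. So Proposition \ref{prop:gt} shows that $r\geq3$.

By \eqref{eq:self} and Lemmas \ref{lem:equations} and \ref{lem:chern}, we have $d^2=c_eH\lesssim d\,\ell H^{n-1}$. Using \eqref{eq:self} again, and then \eqref{eq:whitney}, we get
\[
d^2\lesssim c_e\ell\lesssim c_r\ell H^k+o(d^2).
\]
Proposition \ref{prop:criterion}, with $t=r+1$ and $p=1$, shows that $K_X$ is big on a general linear section of dimension $r+1\geq4$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:fibrations}
Let $X\subset\bP^{2n-1}$ be a smooth $n$--fold with $n\geq4$. Let $X\to T$ be a surjective morphism with connected fibres and $\dim T\leq3$. If $-K_F$ is pseudo--effective for a general fibre $F$, then $\deg X$ is bounded in terms of $n$.
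\end{corollary}

\begin{proof}
Let $V$ be a general four--dimensional linear section. The linear sections $F\cap V$ of the fibres have positive dimension and cover $V$. If $K_X|_V$ were big, it would be big on a general $F\cap V$, and we would get $K_F\cdot H^{\dim F-1}>0$. So $K_X|_V$ is not big, and Theorem \ref{thm:sections} applies.
\end{proof}

\begin{remark}\label{rem:limits}
The method stops short of Conjecture \ref{conj} in two places. Theorem \ref{thm:barth} holds for every $r$. For $r\geq3$, however, the class $\theta$ can have primitive components in degrees $4$ and $6$. These enter the Hodge--Riemann form with opposite signs, so the vanishing of $\theta^2H^{m-2r}$ no longer determines $\theta$. For $N=2n$, the cycle $c_r\zeta^N$ in Proposition \ref{prop:residual} is only a curve, so the Hodge index theorem cannot be applied to it.
\end{remark}

\end{document}
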